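\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cj}[2]{{}^{#1}#2}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
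\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\nat}{Nat}
\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator*{\colim}{colim}

\title{An elementary proof of the 2-character correspondence\\ for finite 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Xu and Zhang showed that the irreducible 2-characters of a finite 2-group are full centers, and that they match the irreducible 2-representations bijectively with the Lagrangian algebras in the category of class functors. We give a short direct proof that uses no structure theory of fusion categories. A commutative algebra of class functors defines a category on the objects of the 2-group, and commutativity says exactly that the elements of the algebra are natural transformations of this category. Dividing by the radical produces the required 2-representation. We also derive the orthogonality of 2-characters from a single adjunction.
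\end{abstract}

\tableofcontents

\section{Introduction}

The irreducible representations of a finite group $G$ can be read off from the center of its group algebra. Three classical facts make this precise:
\begin{enumerate}
\item Taking coefficients identifies $Z(\bk[G])$ with the convolution algebra of class functions.
\item Its primitive idempotents are, up to scalars and duality, the irreducible characters.
\item The inner product of two characters is the dimension of the space of intertwiners.
\end{enumerate}

For a finite 2-group $\CG$ acting on a finite semisimple category $\CV$, the character is replaced by the functor $\chi_\CV(x)=\nat(1_\CV,x\odot-)$. It was introduced for groups by Ganter and Kapranov \cite{GK08} and by Bartlett \cite{Bar09}, and studied for 2-groups by Ganter and Usher \cite{GU16}. Huang, Xu and Zhang \cite[Sections 3.4, 4.4 and 4.7]{HXZ24} proved the analogues of the three facts:
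\begin{enumerate}
\item There is a braided equivalence $\Phi$ from the Drinfeld center $\FZ_1(\vect_\CG)$ to the category of class functors (Proposition \ref{prop_fourier} below).
\item It sends the full center $Z(\CV)$ to $\chi_{\CV^\op}$. Irreducible 2-characters are Lagrangian algebras, and $\CV\mapsto\chi_\CV$ is a bijection from irreducible 2-representations to Lagrangian algebras, up to equivalence and isomorphism (Theorems \ref{thm_full_center}, \ref{thm_lagrangian} and \ref{thm_bijection}).
\item The inner product $\langle\chi_\CV,\chi_\CW\rangle$ is isomorphic to the endomorphism algebra of the identity functor of $\fun_\CG(\CV,\CW)$ (Theorem \ref{thm_orthogonality}).
\end{enumerate}
The second statement is their main theorem. We reprove all three, for every finite 2-group.

The proof in \cite{HXZ24} compares $\chi_{\CV^\op}$ with an end formula for the full center \cite{DKR15}, and then relies on general theorems about fusion categories. These say that full centers are Lagrangian \cite{KR09,DMNO13} and that Lagrangian algebras classify indecomposable module categories \cite[Proposition 4.8]{DMNO13}. Orthogonality also uses the theory of invertible bimodules \cite{ENO10,ENO11}. Shimizu and Yadav \cite{SY26} recently gave a different proof of the classification, valid for all finite tensor categories. It uses Morita invariance of the Drinfeld center, Frobenius--Perron dimensions, and an embedding theorem of Ostrik and Utiralova \cite[Theorem 5.13]{OU26}. For pointed fusion categories, Davydov and Simmons \cite{DS17} classify all \'etale algebras in the center by cocycle computations.

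We need none of these results, and no cocycle or dimension formula appears. Our tools are strictification, the Yoneda lemma, Maschke's theorem, and the semisimplicity of a finite-dimensional algebra modulo its radical. Unlike \cite{DMNO13,SY26}, we treat only 2-groups.

The main observation concerns the commutative law for an algebra $A$ of class functors,
\[
ab=(\cj{x}{b})\,a\qquad\text{for } a\in A(x).
\]
Regard $A(hg^{-1})$ as a space of morphisms from $g$ to $h$. Then this equation is the naturality square for a transformation $1\Rightarrow x\odot-$ all of whose components equal $a$. After dividing by the radical and taking a summand, we see that \emph{every} nonzero commutative algebra maps to an irreducible 2-character $\chi_\CV$. This makes $\chi_\CV$ a local $A$-module, so for Lagrangian $A$ the map is invertible by Schur's lemma.

Several ingredients have precedents. The plan of mapping a Lagrangian algebra into a full center and showing that the map is invertible is that of \cite{OU26,SY26}. Recovering a module category from the underlying algebra of its full center goes back to \cite{ENO10,ENO11}. What we add is an explicit construction that performs both steps without general theory, with locality in place of the comparison of dimensions. The algebras we compute with are 2-group versions of Turaev's crossed algebras \cite{Tur10}. Their analysis by idempotents of degree $e$ appears for groups in \cite{Tur10,MS06,DS17}. Our proof of orthogonality follows the two steps of Ganter's calculation for groups \cite{Gan15}.

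\medskip
Section \ref{sec_prelim} collects definitions. Section \ref{sec_class} describes class functors in terms of elements and constructs $\Phi$. Section \ref{sec_characters} proves the main theorem and orthogonality.

\medskip
\noindent\textbf{Conventions and Notations}: We work over an algebraically closed field $\bk$ of characteristic zero, and $\vect$ consists of the finite-dimensional vector spaces. We write $\Irr(\CV)$ for the simple objects of $\CV$ up to isomorphism. The completion of a linear category $\CP$ under finite direct sums and summands is $\Kar(\CP)$. Linear functors and natural transformations extend to it, uniquely in the usual sense.

\section{Preliminaries}\label{sec_prelim}

\subsection{Strict 2-groups and 2-representations}

A \emph{2-group} $\CG$ is a monoidal groupoid whose objects are invertible. Throughout, $\CG$ is \emph{finite}: the group $\pi_1$ of isomorphism classes of objects and the automorphism group $\pi_2$ of the unit $e$ are finite. A \emph{2-representation} is a finite semisimple category $\CV$ with a left action $\odot$ of $\CG$ by linear functors. The action extends to the \emph{2-group algebra} $\vect_\CG\coloneqq\Kar(\bk\CG)$, where $\bk\CG$ is $\CG$ with linearized hom sets.

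Every 2-group is equivalent to a strict one, in which the objects form a group under $\otimes$ \cite{BL04}. Every module category over it is equivalent to a strict one \cite[Section 7.2]{EGNO15}. Our statements are invariant under these equivalences, so \emph{we take $\CG$ and its actions to be strict}. We write the tensor product of $\CG$ as juxtaposition, and let an object stand for its identity morphism. For $f\colon x\to y$, the morphism $f^*\coloneqq x^{-1}f^{-1}y^{-1}\colon x^{-1}\to y^{-1}$ satisfies $ff^*=1_e=f^*f$.

The group $\pi_1$ permutes $\Irr(\CV)$. The orbits span the \emph{irreducible summands} of $\CV$, and $\CV$ is \emph{irreducible} if there is exactly one orbit. The category $\CV^\op$ is a 2-representation on which objects act as before and a morphism $f$ acts by $f^{-1}\odot-$.

A functor $D$ from $\CG$ to a finite semisimple category has a colimit. It is the direct sum, over $[x]\in\pi_1$, of the images of the averaging idempotents of $\Aut(x)$ on $D(x)$. Hence every linear functor preserves it.

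\subsection{Full centers and Lagrangian algebras}

An object of the Drinfeld center $\FZ_1(\vect_\CG)$ is an object $X$ with a \emph{half-braiding}. This is a natural isomorphism $\gamma_Y\colon Y\otimes X\to X\otimes Y$ with $\gamma_{Y\otimes Y'}=(\gamma_Y\otimes1)\circ(1\otimes\gamma_{Y'})$. The braiding $Y\otimes X\to X\otimes Y$ is the half-braiding of $X$.

\begin{defn}[\cite{Dav10}]
Let $\CV$ be a 2-representation. A \emph{central pair} is an object $X\in\FZ_1(\vect_\CG)$ with a natural transformation $z\colon X\odot-\Rightarrow1_\CV$ such that
\begin{equation}\label{eq_central}
z_{Y\odot v}\circ(\gamma_Y\odot v)=Y\odot z_v\qquad(Y\in\vect_\CG,\ v\in\CV).
\end{equation}
The \emph{full center} $Z(\CV)$ is the terminal central pair. Its multiplication $\mu$ and unit $\eta$ are determined by $z_v\circ(\mu\odot v)=z_v\circ(Z(\CV)\odot z_v)$ and $z_v\circ(\eta\odot v)=1_v$.
\end{defn}

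\begin{defn}[\cite{DMNO13}]
Let $A$ be a commutative algebra in a linear category with braiding $c$. It is \emph{connected} if $\Hom(\one,A)\simeq\bk$, and \emph{separable} if its multiplication has a section that is a bimodule map. A right $A$-module $M$ is \emph{local} if its action is unchanged by precomposition with $c_{A,M}\circ c_{M,A}$. We call $A$ \emph{Lagrangian} if it is connected and separable and its category of local modules is linearly equivalent to $\vect$.
\end{defn}

In a direct sum of braided fusion categories, a connected algebra and all its modules lie in a single summand. So this agrees with the summandwise definition in \cite{HXZ24}.

\subsection{The radical}\label{sec_radical}

Let $\CP$ be a nonzero linear category with finite-dimensional hom spaces and finitely many isomorphism classes of objects. Its \emph{radical} \cite{Kel64} is the ideal of morphisms $b\colon g\to h$ such that $1_g-a\circ b$ is invertible for every $a\colon h\to g$. It is preserved by linear automorphisms of $\CP$, and it vanishes if $\CP$ is a full subcategory of a semisimple category. The category $\Kar(\CP/\rad)$ is nonzero and finite semisimple. Indeed, it is the category of finite-dimensional right modules over the algebra $\bigoplus_{[g],[h]}\CP(g,h)$ modulo its Jacobson radical.

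\section{Class functors and the Drinfeld center}\label{sec_class}

\subsection{Class functors in terms of elements}

\begin{defn}
A \emph{class functor} is a functor $F\colon\CG\to\vect$ with linear maps $F(x)\to F(gxg^{-1})$, $a\mapsto\cj{g}{a}$, satisfying $\cj{e}{a}=a$ and $\cj{gh}{a}=\cj{g}{(\cj{h}{a})}$. They must be natural in $g$ and $x$, that is,
\[
F(rfr^*)(\cj{g}{a})=\cj{g'}{(F(f)a)}\qquad(r\colon g\to g',\ f\colon x\to x').
\]
Morphisms are natural transformations commuting with conjugation. We write $\Cl(\CG)$ for this category, which is $\fun(\CG,\vect)^\CG$ in \cite{HXZ24}. Elements of $F(x)$ have \emph{degree} $x$.
\end{defn}

The \emph{Day convolution} $F\circledast F'$ \cite{Day70} receives the universal family of bilinear maps $\otimes\colon F(x)\times F'(y)\to(F\circledast F')(xy)$ natural in $x$ and $y$. Explicitly,
\begin{equation}\label{eq_day}
(F\circledast F')(x)=\colim_{y\in\CG}F(xy^{-1})\otimes F'(y),
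\end{equation}
where $f$ acts by $F(xf^*)\otimes F'(f)$. The unit is $\one=\bk\CG(e,-)$, with $\cj{g}{f}=gfg^{-1}$. Conjugation on $F\circledast F'$ and the braiding of $\Cl(\CG)$ are
\begin{equation}\label{eq_braiding}
\cj{g}{(a\otimes b)}=\cj{g}{a}\otimes\cj{g}{b},\qquad c(a\otimes b)=\cj{x}{b}\otimes a\qquad(a\in F(x)).
\end{equation}
Conjugation on $F(e)$ factors through $\pi_1$, and the Yoneda lemma gives $\Hom(\one,F)=F(e)^{\pi_1}$.

An algebra in $\Cl(\CG)$ is thus a class functor $A$ with natural associative products $A(x)\times A(y)\to A(xy)$ and a unit $1\in A(e)$, both preserved by conjugation. Modules are described in the same way. By \eqref{eq_braiding}, commutativity of $A$ and locality of a right module $M$ read
\begin{align}
ab&=(\cj{x}{b})\,a &&(a\in A(x),\ b\in A(y)),\label{eq_comm}\\
ma&=(\cj{xyx^{-1}}{m})(\cj{x}{a}) &&(m\in M(x),\ a\in A(y)).\label{eq_local}
\end{align}
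Since $A$ is the free module on $\one$, we also have
\begin{equation}\label{eq_free}
\Hom_A(A,M)=\Hom(\one,M)=M(e)^{\pi_1}.
\end{equation}

\subsection{The Fourier equivalence}

For $X\in\vect_\CG$ put $\Phi(X)(x)\coloneqq\vect_\CG(x,X)$, and let $f\colon x\to y$ act by precomposition with $f^{-1}$. This is the \emph{Fourier 2-transform} of \cite{HXZ24}.

\begin{prop}\label{prop_fourier}
The functor $\Phi$ induces a braided equivalence $\FZ_1(\vect_\CG)\simeq\Cl(\CG)$.
\end{prop}

\begin{proof}
For $y\in\CG$, inversion gives $\Phi(y)\simeq\bk\CG(y,-)$, so $\nat(\Phi(y),F)=F(y)$. Hence $\Phi\colon\vect_\CG\to\fun(\CG,\vect)$ is fully faithful. Every $F$ is a quotient of a finite sum of functors $\Phi(y)$, hence a summand of it by Maschke's theorem. So $\Phi$ is an equivalence. The tensor product of morphisms defines maps $\Phi(X)\circledast\Phi(Y)\to\Phi(X\otimes Y)$. For $X,Y\in\CG$ both sides represent $F\mapsto F(XY)$, so these maps are invertible in that case, and then always by additivity. Thus $\Phi$ is monoidal.

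Since $\vect_\CG=\Kar(\bk\CG)$, a half-braiding on $Y$ amounts to its components $\gamma_g$ for $g\in\CG$. By the Yoneda lemma, the equation
\begin{equation}\label{eq_dictionary}
\gamma_g\circ(1_g\otimes b)=\cj{g}{b}\otimes1_g\qquad(b\colon y\to Y)
\end{equation}
matches morphisms $\gamma_g\colon g\otimes Y\to Y\otimes g$ with families $b\mapsto\cj{g}{b}$ natural in $y$. Naturality in $g$ on one side is naturality in $g$ on the other. The identities $\gamma_e=1$ and $\gamma_{gh}=(\gamma_g\otimes1)\circ(1\otimes\gamma_h)$, which force invertibility, become $\cj{e}{b}=b$ and $\cj{gh}{b}=\cj{g}{(\cj{h}{b})}$. Likewise a morphism commutes with the $\gamma_g$ exactly when it commutes with conjugation. Finally, applying \eqref{eq_dictionary} twice gives the first formula in \eqref{eq_braiding}. The second is $\gamma_X\circ(a\otimes b)=(1\otimes a)\circ\gamma_x\circ(1_x\otimes b)=\cj{x}{b}\otimes a$ for $a\colon x\to X$.
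\end{proof}

\section{The 2-character correspondence}\label{sec_characters}

\subsection{Definition and the relation to full centers}

\begin{defn}
The \emph{2-character} of a 2-representation $\CV$ is $\chi_\CV(x)\coloneqq\nat(1_\CV,x\odot-)$. For $a\in\chi_\CV(x)$, $b\in\chi_\CV(y)$ and $f\colon x\to x'$, put
\begin{gather*}
(\chi_\CV(f)a)_v\coloneqq(f\odot v)\circ a_v,\qquad(\cj{g}{a})_{g\odot v}\coloneqq g\odot a_v,\\
(ab)_v\coloneqq a_{y\odot v}\circ b_v=(x\odot b_v)\circ a_v.
\end{gather*}
\end{defn}

Conjugation is whiskering by $g$ and $g^{-1}$, and the product is horizontal composition. So the interchange law makes $\chi_\CV$ an algebra in $\Cl(\CG)$. It is commutative, because
\[
((\cj{x}{b})a)_v=(\cj{x}{b})_{x\odot v}\circ a_v=(x\odot b_v)\circ a_v=(ab)_v.
\]

\begin{thm}\label{thm_full_center}
For every 2-representation $\CV$ the full center exists, and there is a canonical isomorphism of algebras $\Phi(Z(\CV))\simeq\chi_{\CV^\op}$ in $\Cl(\CG)$.
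\end{thm}

\begin{proof}
We have $\chi_{\CV^\op}(x)=\nat(x\odot-,1_\CV)$. For $X\in\vect_\CG$ consider
\begin{equation}\label{eq_hat}
\nat(X\odot-,1_\CV)\to\nat(\Phi(X),\chi_{\CV^\op}),\qquad z\mapsto\hat z,\qquad\hat z(a)_v\coloneqq z_v\circ(a\odot v).
\end{equation}
This map is natural in $X$. It is bijective for $X\in\CG$ by the Yoneda lemma, hence for all $X$ by additivity.

Now let $X$ carry a half-braiding. It suffices to test \eqref{eq_central} for $Y=g\in\CG$, after precomposition with $(1_g\otimes a)\odot v$ for all $x\in\CG$ and $a\colon x\to X$. By \eqref{eq_dictionary} it then reads $\hat z(\cj{g}{a})_{g\odot v}=g\odot\hat z(a)_v$, which says that $\hat z$ commutes with conjugation. So central pairs are the same as class functors with a morphism to $\chi_{\CV^\op}$, and the terminal pair is the one with $\hat z$ invertible. Evaluated on $a\otimes b$, the equation defining $\mu$ is $\hat z(ab)_v=\hat z(a)_v\circ(x\odot\hat z(b)_v)$. This says that $\hat z$ is multiplicative, and the equation defining $\eta$ says that it is unital.
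\end{proof}

\begin{rem}
The bijection \eqref{eq_hat} says that $\chi_{\CV^\op}$ represents $X\mapsto\nat(X\odot-,1_\CV)$. This is how Shimizu defines the adjoint algebra of a module category \cite{Shi20}.
\end{rem}

\subsection{Separability and local modules}

A natural transformation is determined by, and may be prescribed freely on, the simple objects. Thus
\begin{equation}\label{eq_sum}
\chi_\CV(x)=\bigoplus_{v\in\Irr(\CV)}\CV(v,x\odot v).
\end{equation}
Let $H_v\subseteq\pi_1$ be the stabilizer of $v$. The $v$-th summand is a line if $[x]\in H_v$, and zero otherwise. Call its nonzero elements \emph{elementary at $v$}. Let $p_v\in\chi_\CV(e)$ be the one with component $1_v$, so that $1=\sum_vp_v$.

Elements that are elementary at different simple objects have product zero. Those that are elementary at $v$, of all degrees, form a group with unit $p_v$. Indeed, their components at $v$ are isomorphisms, so they are closed under products, and a product of two of degrees $x^{-1}$ and $x$ is a nonzero multiple of $p_v$. We write $\bar u$ for the inverse of $u$ in this group. Conjugation by $g$ carries the group at $v$ to the group at $g\odot v$. In particular $\cj{g}{p_v}=p_{g\odot v}$.

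\begin{thm}\label{thm_lagrangian}
If $\CV$ is irreducible, then $A=\chi_\CV$ is a Lagrangian algebra in $\Cl(\CG)$.
\end{thm}

\begin{proof}
\emph{Connectedness.} The group $\pi_1$ permutes the basis $\{p_v\}$ of $A(e)$ transitively. So $A(e)^{\pi_1}=\bk\cdot1$, and all $H_v$ have the same order $N$.

\emph{Separability.} Let $u$ be elementary at $v$. Any other such element of isomorphic degree has the form $\lambda A(f)u$, with inverse $\lambda^{-1}A(f^*)\bar u$. Since $f^*f=1_e$, the element $\bar u\otimes u\in(A\circledast A)(e)$ depends only on $v$ and on the class of $\deg u$ in $H_v$. Let $t$ be the sum of these elements over all $v$ and all classes in $H_v$. Conjugation permutes the terms, so $t$ is invariant. Multiplication sends $t$ to $N\cdot1$. If $a$ is elementary at $v$, then only the terms at $v$ contribute to $at$ and $ta$, and reindexing them by $u\mapsto ua$ gives
\[
at=\sum_u a\,\overline{ua}\otimes ua=\sum_u\bar u\otimes ua=ta.
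\]
Elementary elements span $A$. So $a\mapsto N^{-1}at$ is a bimodule section of the multiplication.

\emph{Local modules.} We claim that a local module $M$ is generated by $M(e)^{\pi_1}$. It suffices to treat an element $m\in M(x)$ with $m=mp_v\neq0$ for some $v$. Taking $a=p_v$ in \eqref{eq_local} gives $m=mp_{x\odot v}$, so $[x]\in H_v$. Choose $u$ elementary at $v$ of degree $x$. Since $m=(m\bar u)u$, we may replace $m$ by $m\bar u$ and assume $x=e$.

For $[y]\in H_v$, choose $u$ elementary at $v$ of degree $y$. Now \eqref{eq_local} gives $mu=(\cj{y}{m})u$, and multiplying by $\bar u$ gives $m=(\cj{y}{m})p_v$. For $[y]\notin H_v$ we have $(\cj{y}{m})p_v=(\cj{y}{m})p_{y\odot v}p_v=0$. Therefore
\[
m=\frac1N\Bigl(\sum_{[y]\in\pi_1}\cj{y}{m}\Bigr)p_v,
\]
which proves the claim.

Submodules of $A$ are local and $A(e)^{\pi_1}=\bk\cdot1$, so the claim shows that $A$ is a simple module. By \eqref{eq_free}, it also shows that every local module is a quotient of a finite sum of copies of $A$, and hence is such a sum. As $\End_A(A)=\bk$, the local modules form a category equivalent to $\vect$.
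\end{proof}

\subsection{Recovering a 2-representation from an algebra}

Let $A$ be a nonzero commutative algebra in $\Cl(\CG)$. Define a linear category $\CP_A$ with the same objects as $\CG$ by
\[
\CP_A(g,h)\coloneqq A(hg^{-1}),
\]
with the product of $A$ as composition. An object $x\in\CG$ acts on $\CP_A$ by $x\odot g\coloneqq xg$ and $x\odot b\coloneqq\cj{x}{b}$. For every $g$ we have $\CP_A(g,x\odot g)=A(x)$. So each $a\in A(x)$ defines
\[
\theta(a)\colon1_{\CP_A}\Rightarrow x\odot-,\qquad\theta(a)_g\coloneqq a,
\]
and the naturality of $\theta(a)$ is exactly the commutative law \eqref{eq_comm}.

A morphism $f\colon x\to y$ of $\CG$ acts by
\[
f\odot g\coloneqq[f]\coloneqq A(fx^{-1})(1)\in A(yx^{-1})=\CP_A(xg,yg).
\]
This equals $\theta([f])_{x\odot g}$, so it is natural in $g$. Naturality of the product and of conjugation gives
\[
[f]a=A(f)a,\qquad[f'\circ f]=[f'][f],\qquad[1_x]=1,\qquad[gf]=\cj{g}{[f]},\qquad[fg]=[f],
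\]
where $a\in A(x)$. The last four identities say that we have a strict action of $\CG$ on $\CP_A$. The first says that $\theta$ is natural in $x$. By Section \ref{sec_radical},
\[
\CM_A\coloneqq\Kar(\CP_A/\rad)
\]
is a nonzero 2-representation.

\begin{lem}\label{lem_reconstruction}
Let $\CV$ be an irreducible summand of $\CM_A$.
\begin{enumerate}[(1)]
\item There is a morphism of algebras $A\to\chi_\CV$ in $\Cl(\CG)$.
\item If $A\simeq\chi_\CW$ with $\CW$ irreducible, then $\CV\simeq\CW$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All components of $\theta(a)$ equal $a$. Hence $\theta(1)=1$, $\theta(ab)=\theta(a)\theta(b)$ and $\theta(\cj{g}{a})=\cj{g}{\theta(a)}$, with product and conjugation defined as for 2-characters. Each $\theta(a)$ descends to $\CP_A/\rad$, extends to $\CM_A$ and restricts to $\CV$. These operations preserve the three identities and naturality in $x$.

(2) We may assume $A=\chi_\CW$. Let $w_1,\dots,w_n$ represent $\Irr(\CW)$, and consider the functor
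\[
\CP_A\to\CW^{\oplus n},\qquad g\mapsto(g\odot w_i)_i,\qquad(b\colon g\to h)\mapsto(b_{g\odot w_i})_i.
\]
It commutes strictly with the actions, since $(\cj{x}{b})_{x\odot w}=x\odot b_w$ and $[f]_{x\odot w}=f\odot w$. It is fully faithful by \eqref{eq_sum}, since the $g\odot w_i$ again represent $\Irr(\CW)$. So the radical of $\CP_A$ vanishes, and $\CM_A$ embeds fully and equivariantly in $\CW^{\oplus n}$. The embedding carries each orbit of simple objects onto an orbit. Thus it identifies $\CV$ with one of the copies of $\CW$.
\end{proof}

\begin{thm}\label{thm_bijection}
The assignment $\CV\mapsto\chi_\CV$ is a bijection from equivalence classes of irreducible 2-representations of $\CG$ to isomorphism classes of Lagrangian algebras in $\Cl(\CG)$. Its inverse sends $A$ to any irreducible summand of $\CM_A$.
\end{thm}

\begin{proof}
The map is well defined by Theorem \ref{thm_lagrangian} and injective by Lemma \ref{lem_reconstruction}(2). Let $A$ be Lagrangian, and take $\varphi\colon A\to\chi_\CV$ from Lemma \ref{lem_reconstruction}(1). It makes $\chi_\CV$ a right $A$-module, which is local because $\chi_\CV$ is commutative. Both algebras are connected, so $\Hom_A(A,A)$ and $\Hom_A(A,\chi_\CV)$ are one-dimensional by \eqref{eq_free}. The equivalence between local $A$-modules and $\vect$ therefore sends both $A$ and $\chi_\CV$ to lines. The module map $\varphi$ is nonzero, so it is invertible.
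\end{proof}

\begin{cor}
Two 2-representations, irreducible or not, are equivalent exactly when their 2-characters are isomorphic as algebras in $\Cl(\CG)$.
\end{cor}

\begin{proof}
The primitive idempotents of $\chi_\CV(e)^{\pi_1}$ are the orbit sums of the $p_v$. They cut $\chi_\CV$ into the 2-characters of the irreducible summands of $\CV$. Apply Theorem \ref{thm_bijection} to these.
\end{proof}

\begin{rem}
The separability of $A$ was not used in the proof of surjectivity. So in $\Cl(\CG)$ it follows from the other axioms of a Lagrangian algebra.
\end{rem}

\begin{expl}
For $A=\one$ we get $\CP_A\simeq\bk\CG$, so $\CM_A$ is the regular 2-representation $\vect_\CG$. For an ordinary group $G$, let $A=\bigoplus_{g\in G}\bk u_g$ be a twisted group algebra with $\cj{g}{a}=u_gau_g^{-1}$. All objects of $\CP_A$ are isomorphic and have endomorphism algebra $\bk$. So $\CM_A$ is $\vect$ with a $G$-action, and its 2-character is $A$.
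\end{expl}

\subsection{Orthogonality}

Following \cite{HXZ24}, put $\dim(\CP)\coloneqq\End(1_\CP)$ for a linear category $\CP$, and $\langle F,F'\rangle\coloneqq(F\circledast F')(e)^{\pi_1}$ for class functors. If $F$ and $F'$ are algebras, then so is $\langle F,F'\rangle$, under the braided product
\begin{equation}\label{eq_product}
(a\otimes b)(a'\otimes b')=a(\cj{x}{a'})\otimes bb'\qquad(b\in F'(x)).
\end{equation}

For a 2-representation $\CU$, an object of the \emph{equivariantization} $\CU^\CG$ is an object $n\in\CU$ with isomorphisms $\rho_g\colon g\odot n\to n$, natural in $g$, such that $\rho_{gh}=\rho_g\circ(g\odot\rho_h)$. Morphisms are those commuting with the $\rho_g$. The space $S_\CU\coloneqq\colim_x\chi_\CU(x)$ inherits a product and a $\pi_1$-action from $\chi_\CU$. For ordinary groups, the next lemma is due to Ganter \cite{Gan15}.

\begin{lem}\label{lem_equivariantization}
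There is a canonical isomorphism of algebras $(S_\CU)^{\pi_1}\simeq\dim(\CU^\CG)$.
\end{lem}

\begin{proof}
Let $R\colon\CU^\CG\to\CU$ be the forgetful functor. Put $L(m)\coloneqq\colim_x x\odot m$, with structure maps $\iota_x$, and make it equivariant by $\rho_g\circ(g\odot\iota_x)=\iota_{gx}$. An equivariant map $L(m)\to n$ is a cocone of the form $\phi_x=\rho_x\circ(x\odot\phi_e)$, with $\phi_e\colon m\to n$ arbitrary. So $L$ is left adjoint to $R$, and the counit is the cocone $(\rho_x)$. Since linear functors preserve colimits over $\CG$, taking mates gives a bijection
\[
\zeta\colon S_\CU=\nat(1_\CU,RL)\xrightarrow{\ \simeq\ }\End(R),\qquad\zeta(a)_n=\rho_x\circ a_n\quad(a\in\chi_\CU(x)).
\]
For $b\in\chi_\CU(y)$, naturality of $a$ along $\rho_y$ and of $\cj{g}{a}$ along $\rho_g$ gives
\begin{gather*}
\zeta(ab)_n=\rho_x\circ(x\odot\rho_y)\circ a_{y\odot n}\circ b_n=\zeta(a)_n\circ\zeta(b)_n,\\
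\zeta(\cj{g}{a})_n\circ\rho_g=\rho_{gx}\circ(g\odot a_n)=\rho_g\circ(g\odot\zeta(a)_n).
\end{gather*}
By the first line $\zeta$ is an algebra isomorphism. By the second, $s\in S_\CU$ is invariant exactly when every $\zeta(s)_n$ is a morphism in $\CU^\CG$, that is, when $\zeta(s)\in\dim(\CU^\CG)$.
\end{proof}

\begin{thm}\label{thm_orthogonality}
For all 2-representations $\CV$ and $\CW$, there is a canonical isomorphism of algebras $\langle\chi_\CV,\chi_\CW\rangle\simeq\dim(\fun_\CG(\CV,\CW))$.
\end{thm}

\begin{proof}
Let $\CU$ be the category of linear functors $K\colon\CV\to\CW$, with $(x\odot K)(v)=x\odot K(x^{-1}\odot v)$. Then $\CU^\CG=\fun_\CG(\CV,\CW)$. Writing $*$ for horizontal composition, define
\[
\kappa\colon\chi_\CV(x^{-1})\otimes\chi_\CW(x)\to\chi_\CU(x),\qquad\kappa(a\otimes b)_K\coloneqq b*1_K*a.
\]
This map is natural in $x$ and commutes with conjugation. The simple objects of $\CU$ are $K_{v,w}=\CV(v,-)\otimes w$, and the stabilizer of $K_{v,w}$ is $H_v\cap H_w$. If $a$ and $b$ are elementary at $v$ and $w$, then $\kappa(a\otimes b)$ is elementary at $K_{v,w}$. So $\kappa$ is bijective by \eqref{eq_sum}. Taking colimits as in \eqref{eq_day} and then invariants, we obtain a bijection $\kappa\colon\langle\chi_\CV,\chi_\CW\rangle\to(S_\CU)^{\pi_1}$.

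It remains to compare products. Let $t'=\sum a'\otimes b'$ be invariant, and let $b$ have degree $x$. By \eqref{eq_product}, \eqref{eq_comm} and $\cj{x}{t'}=t'$,
\[
(a\otimes b)\,t'=\sum a(\cj{x}{a'})\otimes(\cj{x}{b'})b=\sum aa'\otimes b'b.
\]
Also $\kappa(aa'\otimes b'b)=\kappa(a'\otimes b')\kappa(a\otimes b)$, as both sides have components $b'*b*1_K*a*a'$. So $\kappa(tt')=\kappa(t')\kappa(t)$ for invariant $t$ and $t'$. By Lemma \ref{lem_equivariantization} the target is the commutative algebra $\dim(\CU^\CG)$, so $\kappa$ is an isomorphism of algebras.
\end{proof}

\end{document}
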